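\documentclass{amsart}

\usepackage[hmargin=3cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\BB{{\mathcal B}}
\newcommand\EE{{\mathcal E}}
\newcommand\GG{{\mathcal G}}
\newcommand\II{{\mathcal I}}
\newcommand\LL{{\mathcal L}}
\newcommand\TT{{\mathcal T}}
\newcommand\SL{{\mathcal S}}
\newcommand\hh{{\mathfrak h}}
\newcommand\eps{{\varepsilon}}
\newcommand\jv{{\langle v\rangle}}
\newcommand\jw{{\langle v_*\rangle}}
\newcommand\one{{\mathbf 1}}
\newcommand\step[1]{\medskip\noindent{\it #1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
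\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Exponential convergence without regularity bounds]{Exponential convergence to equilibrium for the inhomogeneous Landau equation with hard potentials without regularity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 82C40, 35B40}
\keywords{Landau equation; hard potentials; exponential decay; entropy dissipation; compensated integrability}

\begin{document}

\begin{abstract}
We study large solutions of the spatially inhomogeneous Landau equation with hard potentials on the three-dimensional torus. We prove that they converge exponentially to equilibrium in relative entropy, at every rate below that of the linearised equation. We assume a weak lower bound, and that one global velocity moment grows at most exponentially in time. No pointwise upper bound on the solution, its density or its temperature is assumed, and no bound on any derivative. For this equation, the result removes the uniform smoothness hypothesis from the theory of Desvillettes and Villani \cite{DV3}. The proof rests on a new functional inequality which combines the entropy dissipation with the determinant estimated by Serre \cite{Serre}.
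\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

We are concerned with the speed at which a gas governed by the Landau equation returns to equilibrium, when it is neither spatially homogeneous nor close to equilibrium.

For homogeneous solutions and hard potentials the answer is known: Carrapatoso \cite{Car} proved exponential convergence at the rate of the linearised equation. His proof uses the uniform smoothness of homogeneous solutions. For inhomogeneous solutions uniform smoothness is a major open problem. The known rates for general large data either assume it, or assume pointwise upper bounds from which it follows. We show that it is not needed.

\smallskip

Let $\T^3=\R^3/\Z^3$. The density $f=f(t,x,v)$ of particles at position $x\in\T^3$ with velocity $v\in\R^3$ solves
\begin{equation}\label{eq:landau}
\TT f:=\partial_t f+v\cdot\nabla_x f=Q(f,f),\qquad
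Q(f,f)=\nabla\cdot\int_{\R^3}a(v-v_*)\,[f_*\nabla f-f\nabla f_*]\,dv_* .
\end{equation}
Here $\nabla$ is the gradient in velocity, a star denotes evaluation at $v_*$, and
$$
a(z)=|z|^\gamma\big(|z|^2\,\mathrm{Id}-z\otimes z\big),\qquad \gamma\in(0,1].
$$
We write $z=v-v_*$, $\jv=(1+|v|^2)^{1/2}$, and $B_R$ for the ball of radius $R$ centred at the origin. Total mass, momentum and energy are conserved, and we normalise them by
\begin{equation}\label{eq:norm}
\iint f\,(1,v,|v|^2)\,dx\,dv=(1,0,3).
\end{equation}
The equilibrium is then $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The relative entropy and its density are
$$
H(t)=\int_{\T^3}\hh\,dx,\qquad \hh=\int_{\R^3}\Big(f\log\frac f\mu-f+\mu\Big)dv .
$$
With $X=\nabla\log f$, the $H$-theorem reads
\begin{equation}\label{eq:H}
H'(t)=-\int_{\T^3}D\,dx,\qquad D=\frac12\iint ff_*\,a(z)(X-X_*)\cdot(X-X_*)\,dv\,dv_* .
\end{equation}
Setting $f=\mu(1+h)$ and keeping the terms of first order, we obtain the linearised equation
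\begin{equation}\label{eq:lin}
\TT h=\LL h,\qquad \LL h=\mu^{-1}\nabla\cdot\int a(z)\,\mu\mu_*\,(\nabla h-\nabla h_*)\,dv_* .
\end{equation}
It generates a contraction semigroup $\SL(t)$ on $E=L^2(\mu\,dx\,dv)$. The subspace $E_0$ orthogonal to $1$, $v$ and $|v|^2$ is invariant, and the \emph{linearised rate} is
$$
\lambda_*=\sup\Big\{\lambda\ ;\ \sup_{t\ge0}e^{\lambda t}\|\SL(t)\|_{E_0\to E_0}<\infty\Big\}.
$$

\subsection{Known results}
In the homogeneous case, Desvillettes and Villani \cite{DV1,DV2} proved uniform smoothness and polynomial convergence. The optimal exponential rate was obtained in \cite{Car}, following the strategy of Mouhot \cite{Mou} for the Boltzmann equation. Entropic proofs of exponential convergence were given later in \cite{ABDL,Des24}.

For the linearised inhomogeneous equation it is known that $\lambda_*>0$, see Guo \cite{Guo}, Mouhot and Neumann \cite{MN}, and Carrapatoso, Tristani and Wu \cite[Theorem 2.1]{CTW}. These works also construct global solutions near $\mu$, and those of \cite{CTW} converge at any rate below the linearised one.

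For large data the reference result is the conditional theorem of Desvillettes and Villani \cite{DV3}, for the Boltzmann and Landau--Coulomb equations. It gives convergence faster than any power of $t$ under two hypotheses: a Gaussian lower bound, and bounds on all moments and all derivatives, uniformly in time. For hard potentials, Snelson \cite{Sne} derived both from the hydrodynamic bounds
\begin{equation}\label{eq:hydro}
\int f\,dv\ge m_0>0,\qquad \int f\jv^2\,dv\le M_0,\qquad \int f\log f\,dv\le M_0\qquad\text{for all }(t,x).
\end{equation}
For the cut-off Boltzmann and BGK equations, Lee \cite{Lee} recently replaced the smoothness hypothesis by a uniform weighted $L^\infty$ bound; see also \cite{HJKLP}.

All these hypotheses forbid concentration of the gas, and no a priori estimate is known to do so. For the very hard potentials $\gamma\in(\sqrt3,2]$, the density and the temperature can in fact blow up \cite{BCGJVY}. It is therefore natural to ask whether exponential relaxation can be proved without first excluding concentration.

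\subsection{Statement of the main result}

\begin{definition}
A \emph{solution} on a time interval $I$ is a positive function $f$, smooth in $(t,x)\in I\times\T^3$ with values in the Schwartz space of $\R^3$, which satisfies \eqref{eq:landau} and \eqref{eq:norm}.
\end{definition}

This regularity is qualitative. It justifies the computations and enters none of the constants.

\begin{thm}[Exponential decay without regularity bounds]\label{thm:main}
Let $\gamma\in(0,1]$, $k>2+\gamma$, $\theta>0$ and $K\ge1$. Let $f$ be a solution on $[0,t_*)$, with $t_*\le\infty$, such that for all $t\in[0,t_*)$ and $x\in\T^3$
\begin{equation}\label{eq:low}
\int_{\R^3}\min(f,\mu)\,dv\ge\theta
\end{equation}
and
\begin{equation}\label{eq:mom}
\iint_{\T^3\times\R^3}f\jv^k\,dx\,dv\le e^{K(1+t)} .
\end{equation}
Then for every $\lambda\in(0,\lambda_*)$ there is a constant $C$, depending only on $\gamma,k,\theta,K$ and $\lambda$, such that
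\begin{equation}\label{eq:decay}
\forall\,t\in[0,t_*),\qquad H(t)\le Ce^{-2\lambda t}H(0).
\end{equation}
Moreover $H(t)\le Ce^{-2\lambda t}$ for $3\le t<t_*$, whatever the value of $H(0)$.
\end{thm}

By the Csisz\'ar--Kullback--Pinsker inequality, $\|f(t)-\mu\|_{L^1}$ decays like $e^{-\lambda t}$.

\begin{rem}
\begin{enumerate}[(1)]
\item Condition \eqref{eq:low} is weaker than the lower bound of \cite{DV3}. It holds as soon as $f\ge c>0$ on a fixed ball of velocities, and increasing $f$ never destroys it. The density, temperature and entropy density may be arbitrarily large. The only upper bound, \eqref{eq:mom}, is integrated in $x$, and its growth rate $K$ does not affect the rate of convergence.
\item The range of $\lambda$ is optimal up to its endpoint. Indeed, apply \eqref{eq:decay} to the perturbative solutions issued from $\mu(1+\eps h_0)$, with $h_0\in E_0$ smooth and compactly supported. As $\eps\to0$ one gets $\|\SL(t)h_0\|_E^2\le Ce^{-2\lambda t}\|h_0\|_E^2$, which forces $\lambda\le\lambda_*$.
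\item The theorem is conditional, as are those quoted above for large data. We do not prove global existence, nor that \eqref{eq:low} and \eqref{eq:mom} always hold. The constant $C$ comes from a compactness argument, and we do not reach $\lambda=\lambda_*$.
\end{enumerate}
\end{rem}

The theorem contains the case \eqref{eq:hydro}, for which it gives a proof free of regularity theory. It also shows that growing bounds on derivatives improve to uniform ones.

\begin{cor}\label{cor:main}
Let $f$ be a solution on $[0,\infty)$ and let $\lambda\in(0,\lambda_*)$.
\begin{enumerate}[(a)]
\item If \eqref{eq:low} holds and $\sup_{t,x}\int f\jv^2\,dv<\infty$, in particular under \eqref{eq:hydro}, then $H(t)=O(e^{-2\lambda t})$.
\item If \eqref{eq:low} holds and $\|\jv^mf(t)\|_{H^m_{x,v}}=O(e^{Kt})$ for every $m$, with $K$ independent of $m$, then $\|\jv^m(f(t)-\mu)\|_{H^m_{x,v}}=O(e^{-\lambda t})$ for every $m$.
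\end{enumerate}
\end{cor}

Our strategy has three parts.
\begin{enumerate}[(1)]
\item The dissipation $D$ cannot control a hot or dense region, since it vanishes on all local Maxwellians. Under \eqref{eq:low}, however, a hot Maxwellian must be dense, and then it is controlled by the determinant $S$ of \eqref{eq:S} below. We prove that $D+S$ controls a power of the density, the Fisher information and, up to a logarithm, the moment of order $2+\gamma$. This is the main new estimate. The exponents match precisely when $\gamma\le1$.
\item Serre's inequality \cite{Serre} bounds $S$ in space-time. We localise it by a stopping time argument in the manner of Gehring \cite{Geh}, so that the large values of $S$ are bounded \emph{linearly} by the relative entropy.
\item We deduce that no fraction of the entropy can remain in concentrations or at large velocities. The entropy therefore follows the linearised equation, even though the solution is not close to $\mu$ in any strong norm.
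\end{enumerate}
In the last part we use a renormalised fluctuation, as in the theory of hydrodynamic limits \cite{BGL,GSR}, and velocity averaging \cite{DLM}, which Lions \cite{Lions} applied to the Landau equation. Compactness proofs of decay near equilibrium go back to \cite{Guo}.

\subsection{Organisation of the paper}
Section~\ref{sec:diss} contains the functional inequalities in the velocity variable, the main one being Theorem~\ref{thm:static}. In Section~\ref{sec:lin} we compare the entropy with the linearised equation (Theorem~\ref{thm:comp}). Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}. The constants in $\lesssim$ may depend on $\gamma,k,\theta$, and on any parameter shown as an index.

\section{The entropy dissipation}\label{sec:diss}

In this section $f=f(v)$ is a positive Schwartz function. Then $|\nabla f|^2/f$ is rapidly decreasing, so all the integrals below converge. We denote by $\rho,u,T$ the mass, mean velocity and temperature of $f$, and by $\mu_f$ the Maxwellian with these parameters. We set
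\begin{equation}\label{eq:S}
A=\int(1,v)\otimes(1,v)\,f\,dv,\qquad S=(\det A)^{1/3},\qquad W=D+S,\qquad M=\int f\jv^{2+\gamma}dv .
\end{equation}
If $\Theta=\rho^{-1}\int(v-u)\otimes(v-u)f$ is the covariance matrix, then $\det A=\rho^4\det\Theta$.

\begin{thm}\label{thm:static}
If $f$ satisfies \eqref{eq:low}, then
\begin{equation}\label{eq:static}
\rho^{7/6}+\int|\nabla\sqrt f|^2\,dv+\int\frac{f\,\jv^{2+\gamma}}{\log(2+|v|)}\,dv\lesssim W .
\end{equation}
In particular $W\gtrsim1$, because $\rho\ge\theta$.
\end{thm}

We first fix some notation. Let $b=\nabla\cdot a=-2|z|^\gamma z$, so that $\nabla\cdot b=-2(\gamma+3)|z|^\gamma$, and let $\bar a=a*f$, $\bar b=b*f$. Then $Q(f,f)=\nabla\cdot J$ and $D=\frac12\int d\,dv$, where
$$
J=\bar a\nabla f-\bar bf=\int ff_*\,a(z)(X-X_*)\,dv_*,\qquad d=\int ff_*|z|^\gamma|z\times(X-X_*)|^2\,dv_* .
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
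\forall\,\xi\in\R^3,\qquad |J\cdot\xi|^2\le f\,d\;\bar a\xi\cdot\xi .
\end{equation}
Expanding the square in $D$ and integrating the cross term by parts, we find
\begin{equation}\label{eq:IN}
4\int\bar a\nabla\sqrt f\cdot\nabla\sqrt f=D+2(\gamma+3)N,\qquad N:=\iint ff_*|z|^\gamma\le\rho^2(6T)^{\gamma/2}.
\end{equation}

\subsection{Densities with small dissipation}
Let $Y=\nabla\log(f/\mu)=X+v$, and define
$$
\II(f)=\int f\jv^\gamma\big(|Y|^2+|v\times Y|^2\big),\qquad
\|w\|_*^2=\int\jv^\gamma\big(|\nabla w|^2+|v\times\nabla w|^2+\jv^2w^2\big).
$$
Integrating $\psi^2\,\nabla\cdot(\mu\jv^\gamma v)$ by parts shows that $\int\mu\jv^{2+\gamma}\psi^2\lesssim\int\mu\jv^\gamma|\nabla\psi|^2+\int\mu\psi^2$. We take $\psi=\sqrt{f/\mu}-1$, for which $4\mu|\nabla\psi|^2=f|Y|^2$, and obtain
\begin{equation}\label{eq:star}
\|\sqrt f-\sqrt\mu\|_*^2\lesssim\II(f)+\int(\sqrt f-\sqrt\mu)^2 .
\end{equation}
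The last integral is at most $\hh$. If $\rho=1$, it is at most twice the variance of $\sqrt{f/\mu}$ under $\mu$, hence $\lesssim\II(f)$ by the Gaussian Poincar\'e inequality.

The next lemma is a variant of the estimates in \cite{ABDL,Des24} which requires no bound on $f$ besides its normalisation. The identities \eqref{eq:qid} are those of Desvillettes' method \cite{Des15}.

\begin{lem}\label{lem:cerc}
There is $\delta_0>0$ such that, if $(\rho,u,T)=(1,0,1)$ and $D\le\delta_0$, then
$$
M\lesssim1,\qquad \Theta\ge\tfrac12\mathrm{Id},\qquad \II(f)+\|\sqrt f-\sqrt\mu\|_*^2\lesssim D .
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cerc}]
The argument has two steps.

\step{Step 1. The moment.}
Let $\xi=\nabla\jv$. Then $|\xi|\le1$ and $\nabla\xi\ge\jv^{-3}\mathrm{Id}$. Since $\int J\cdot\xi=-\int f(\bar a:\nabla\xi+2\bar b\cdot\xi)$, inequality \eqref{eq:CS} gives
$$
\int f\jv^{-3}\tr\bar a\le\Big(2D\int f\tr\bar a\Big)^{1/2}+2\int f|\bar b|\lesssim(DM)^{1/2}+1 .
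$$
We used $1+\gamma\le2$ for the last term. On the other hand $\tr\bar a\ge cM-C\jv^{2+\gamma}$, and $\int f\jv^{-3}\ge1/8$ by Jensen's inequality. Hence $M\lesssim1+D\lesssim1$.

\step{Step 2. The Fisher information.}
Choose coordinates in which $\Theta=\mathrm{diag}(T_1,T_2,T_3)$, so that $T_1+T_2+T_3=3$. For $i\ne j$ let
$$
q_{ij}=z_i(X_j-X_{*j})-z_j(X_i-X_{*i}),\qquad R_{ij}=T_iX_j+v_j=T_iY_j+(1-T_i)v_j .
$$
The $q_{ij}$ are the components of $z\times(X-X_*)=z\times(Y-Y_*)$. Integration by parts yields
\begin{equation}\label{eq:qid}
\int f_*q_{ij}\,dv_*=v_iY_j-v_jY_i,\qquad \int f_*q_{ij}v_{*i}\,dv_*=-R_{ij},\qquad \int fR_{ij}v_j\,dv=T_j-T_i .
\end{equation}
Let $\kappa\in(0,1)$. Let $\chi(z)\in[0,1]$ be smooth and radial, equal to $1$ for $|z|\le\kappa$ and to $0$ for $|z|\ge2\kappa$. Let $\varphi$ be $1$ or $v_{*i}$. For $|z|\ge\kappa$ we have $\jv\lesssim\jw|z|/\kappa$, and so
\begin{equation}\label{eq:far}
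\Big|\int(1-\chi)f_*q_{ij}\varphi\,dv_*\Big|^2\le\frac df\int_{|z|\ge\kappa}f_*\varphi^2|z|^{-\gamma}dv_*\lesssim\kappa^{-\gamma}\jv^{-\gamma}\,\frac df .
\end{equation}
Also $|\int\chi f_*q_{ij}\varphi\,dv_*|\lesssim\kappa\,(|Y|+\II(f)^{1/2})$. Therefore
\begin{equation}\label{eq:EE}
\EE:=\int f\jv^\gamma\Big(|v\times Y|^2+\sum_{i\ne j}R_{ij}^2\Big)\lesssim\kappa^{-\gamma}D+\kappa^2\II(f).
\end{equation}

Next, $T_i-T_j=\iint ff_*q_{ij}v_{*i}v_j$ by \eqref{eq:qid}. We have $ff_*q_{ij}=Z(ff_*)$, where the vector field $Z=z_i(\partial_j-\partial_{*j})-z_j(\partial_i-\partial_{*i})$ is divergence free and $Z\chi=0$. Thus
$$
\iint\chi ff_*q_{ij}v_{*i}v_j=-\iint\chi ff_*(z_iv_{*i}+z_jv_j)=O(\kappa).
$$
With \eqref{eq:far}, this gives $|T_i-T_j|\lesssim\kappa+(\kappa^{-\gamma}D)^{1/2}$ for every $\kappa\in(0,1)$. So $T_i\ge1/2$ if $\delta_0$ is small.

The last identity in \eqref{eq:qid} also gives $|T_i-1|^2\lesssim\EE$. Writing $Y_j=(R_{ij}+(T_i-1)v_j)/T_i$ and using $M\lesssim1$, we get $\II(f)\lesssim\EE$. For a small fixed $\kappa$, \eqref{eq:EE} now implies $\II(f)\lesssim D$. We conclude by \eqref{eq:star}.
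\end{proof}

For general $f$ we shall apply the lemma to the rescaled density
\begin{equation}\label{eq:resc}
\tilde f(y)=\rho^{-1}T^{3/2}f(u+\sqrt T\,y),\qquad\text{whose dissipation is}\qquad \tilde D=\frac{D}{\rho^2T^{\gamma/2}} .
\end{equation}

\begin{cor}\label{cor:good}
There is $\delta_1>0$ such that, if $\hh+D\le\delta_1$, then
$$
M\lesssim1,\qquad \II(f)+\|\sqrt f-\sqrt\mu\|_*^2\lesssim\hh+D .
$$
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:good}]
The entropy of $\mu_f$ relative to $\mu$ is at most $\hh$, that is,
$$
\rho\log\rho-\rho+1+\tfrac\rho2\big(|u|^2+3(T-1-\log T)\big)\le\hh .
$$
So $|\rho-1|+|u|+|T-1|\lesssim\sqrt\hh$ when $\delta_1$ is small, and Lemma~\ref{lem:cerc} applies to $\tilde f$. With $Y_f=\nabla\log(f/\mu_f)$ we have
$$
Y=Y_f+v-\frac{v-u}T,\qquad v\times Y=(v-u)\times Y_f+u\times Y_f+\frac{v\times u}T .
$$
This gives $\II(f)\lesssim D+\hh M$, and \eqref{eq:star} completes the proof.
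\end{proof}

We call $f$ \emph{good} if $\hh+D\le\delta_1$, and \emph{bad} otherwise.

\subsection{A capacity estimate}
A particle of velocity $p$ makes the others diffuse along the spheres centred at $p$. We denote by $\nabla^p$ the gradient along these spheres, so that $|\nabla^pw|=|(v-p)\times\nabla w|/|v-p|$.

\begin{lem}\label{lem:cap}
Let $1\le R\le\ell\le|p|/2$. For every smooth function $w$,
$$
\int_{B_R}w^2\lesssim_R\log(2+\ell)\int_{B_\ell}|\nabla^pw|^2+\ell^{-2}\int_{B_\ell}w^2 .
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
There is nothing to prove if $\ell\le8R$. Otherwise, consider a sphere centred at $p$ which meets $B_R$ at a point $v_0$. Its radius is at least $\ell$. On this sphere, let $U_s$ be the geodesic disc of centre $v_0$ and radius $s$. The disc $U_{\ell/2}$ lies in $B_\ell$ and is bi-Lipschitz to a flat disc, with absolute constants. The part of the sphere inside $B_R$ lies in $U_{4R}$.

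By Poincar\'e's inequality in dimension two, the means of $w$ over two consecutive dyadic annuli differ by at most a constant times the $L^2$ norm of $\nabla^pw$ on their union. We sum over $O(\log\ell)$ annuli with the Cauchy--Schwarz inequality, and use Poincar\'e's inequality on the inner disc. This gives
$$
\int_{U_{4R}}w^2\lesssim_R\log\ell\int_{U_{\ell/2}}|\nabla^pw|^2+\ell^{-2}\int_{U_{\ell/2}}w^2 .
$$
It remains to integrate over the radius of the sphere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:static}}
By \eqref{eq:low} there are $R\ge1$ and $c_0>0$, depending only on $\theta$, and a set $F$ such that
\begin{equation}\label{eq:F}
F\subset B_R,\qquad |F|\ge c_0,\qquad f\ge c_0\ \text{ on }F.
\end{equation}
We distinguish two cases according to the size of $\tilde D$ in \eqref{eq:resc}.

\step{Case $\tilde D>\delta_0$.}
Here $N\lesssim D$, so \eqref{eq:IN} gives
\begin{equation}\label{eq:case1}
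\int\bar a\nabla\sqrt f\cdot\nabla\sqrt f=\iint f_*|z|^{2+\gamma}|\nabla^{v_*}\sqrt f|^2\lesssim D .
\end{equation}
For a unit vector $\xi$ we have $\bar a\xi\cdot\xi\ge c_0\int_F|z\times\xi|^{2+\gamma}dv_*\gtrsim1$, because $F$ cannot lie in a thin neighbourhood of a line. Hence $\int|\nabla\sqrt f|^2\lesssim D$.

The identity $3\rho=-\int(v-u)\cdot\nabla f$ implies $3\rho/T\le4\int|\nabla\sqrt f|^2\lesssim D$. Together with $\rho^2T^{\gamma/2}\lesssim D$, this yields $\rho^{2+\gamma/2}\lesssim D^{1+\gamma/2}$. Since $\rho\ge\theta$ and $(4+\gamma)/(2+\gamma)>7/6$, we get $\rho\lesssim\rho^{7/6}\lesssim D$.

For $|v_*|\ge2R$ we apply Lemma~\ref{lem:cap} with $w=\sqrt f$, $p=v_*$ and $\ell=|v_*|/2$. On $B_\ell$, $|z|$ is comparable to $|v_*|$, and $\int_{B_R}f\ge c_0^2$. Thus
$$
\frac{\jw^{2+\gamma}}{\log(2+|v_*|)}\lesssim\int|z|^{2+\gamma}|\nabla^{v_*}\sqrt f|^2\,dv+\int|z|^\gamma f\,dv .
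$$
We integrate against $f_*$ and use \eqref{eq:case1} and $N\lesssim D$. The velocities $|v_*|\le2R$ contribute $O(\rho)$. This proves \eqref{eq:static} in the first case.

\step{Case $\tilde D\le\delta_0$.}
Set
$$
r=\sqrt T,\qquad m(v)=(r^2+|v-u|^2)^{1/2},\qquad U=1+r+|u|,\qquad w=\sqrt f-\sqrt{\mu_f}.
$$
In the original variables, Lemma~\ref{lem:cerc} for $\tilde f$ states that
\begin{gather}
\int fm^{2+\gamma}\lesssim\rho r^{2+\gamma},\qquad S\ge\tfrac12\rho^{4/3}r^2,\label{eq:case2a}\\
\rho\int m^\gamma\Big(r^2|\nabla w|^2+|(v-u)\times\nabla w|^2+\frac{m^2}{r^2}w^2\Big)\lesssim D .\label{eq:case2b}
\end{gather}
Removing from $F$ a small ball centred at $u$, and decreasing $c_0$, we may assume that $|v-u|\gtrsim1$ on $F$. Then $m\gtrsim U$ on $F$. In particular $\rho r^{2+\gamma}\gtrsim1$ by \eqref{eq:case2a}. We claim that
\begin{equation}\label{eq:claim}
\frac{\rho\,U^{2+\gamma}}{\log(2+U)}+\frac\rho{r^2}\lesssim W .
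\end{equation}

Suppose first that $\mu_f(v_0)\ge c_0/4$ at some point $v_0\in F$. Then, for every $j\ge0$,
$$
\rho^{1/3}\gtrsim r\,e^{|v_0-u|^2/(6r^2)}\gtrsim_jr\,(U/r)^j .
$$
Taking $j=3$ and $j=5$ in turn, we deduce from \eqref{eq:case2a} that $S\gtrsim\rho\,(U^3+r^{-2})$. Since $2+\gamma\le3$, this proves \eqref{eq:claim}.

Suppose now that $\mu_f<c_0/4$ on $F$. Then $w\ge\sqrt{c_0}/2$ on $F$, and the last term of \eqref{eq:case2b} gives $\rho U^{2+\gamma}r^{-2}\lesssim D$. This proves \eqref{eq:claim} if $r\le R$, and bounds its second term for every $r$. If $r>R$, choose $p=u$ when $|u|\ge2r$, and any $p$ with $|p|=2r$ otherwise. In both situations $m\gtrsim U$ on $B_r$. We use the second term of \eqref{eq:case2b} in the first situation, and its first term in the other one, to obtain
$$
\rho\,U^{2+\gamma}\int_{B_r}\big(|\nabla^pw|^2+r^{-2}w^2\big)\lesssim D .
$$
Lemma~\ref{lem:cap} with $\ell=r$ gives $\rho U^{2+\gamma}\lesssim D\log(2+r)$, and the claim is proved.

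We can now bound the three terms of \eqref{eq:static}. First, $\rho^{7/6}=(\rho^{4/3}r^2\cdot\rho r^{-2})^{1/2}\lesssim W$. Next, by \eqref{eq:case2b},
$$
\int|\nabla\sqrt f|^2\lesssim\frac\rho{r^2}+\int|\nabla w|^2\lesssim\frac\rho{r^2}+\frac D{\rho r^{2+\gamma}}\lesssim W .
$$
Finally we split the last integral at $|v|=2U$. Outside $B_{2U}$ we have $\jv\lesssim m$ and we use \eqref{eq:case2a}. Both parts are $\lesssim\rho U^{2+\gamma}/\log(2+U)\lesssim W$. \qed

\subsection{The renormalised fluctuation}
We introduce
$$
G=\frac f\mu,\qquad g=\beta(G),\qquad \beta(G)=2\,\frac{G-1}{G+1},\qquad \|g\|^2=\int g^2\mu\,dv .
$$
Then $|g|\le2$ and $\mu g^2\le8(\sqrt f-\sqrt\mu)^2$, so that $\|g\|^2\le8\hh$. The next lemma goes in the opposite direction.

\begin{lem}\label{lem:ent}
There are an exponent $p>1$ and an absolute constant $C_0$ with the following properties.
\begin{enumerate}[(a)]
\item If $f$ satisfies \eqref{eq:low}, then $\hh^p\lesssim W$.
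\item For each $\eta>0$ there is $c_\eta>0$ such that every $f$ satisfying \eqref{eq:low} obeys
$$
\hh\le C_0\|g\|^2+\eta\,\big(\hh+D+S\,\one_{f\text{ is bad}}\big)+c_\eta^{-1}\one_{\|g\|\ge c_\eta}.
$$
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
(a) By Theorem~\ref{thm:static} and Sobolev's inequality, $\rho\lesssim W^{6/7}$ and $\|f\|_{L^3}\lesssim W$. Jensen's inequality then gives $\int f\log f\le\frac\rho2\log(\rho^{-1}\int f^3)\lesssim W^{6/7}\log(2+W)$. Splitting at $|v|=W^{1/20}$ gives $\int f\jv^2\lesssim W^{6/7+1/10}+W^{1-\gamma/40}$. These bounds prove (a).

(b) Let $w=\sqrt f-\sqrt\mu$, and suppose first that $\hh+D\le\delta$ for some $\delta\le\delta_1$. Where $G\le4$, the integrand of $\hh$ is at most $C_0\mu g^2$. Where $G>4$ we have $f\le4w^2$ and $\mu\le w^2$, so this integrand is at most $f\log G\lesssim w^4+\jv^2w^2$. On the same set, $\jv^2w^2\le C_Vw^4$ for $|v|\le V$. Since $H^1\subset L^4$, Corollary~\ref{cor:good} gives
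$$
\hh\le C_0\|g\|^2+C\,(C_V\delta+V^{-\gamma})(\hh+D).
$$
We choose $V$, and then $\delta$, so that the last term is at most $\eta(\hh+D)$.

It remains to consider those $f$ for which $\hh+D>\delta$ and $\hh>\eta(D+S\one_{f\text{ is bad}})$. They satisfy $\hh\ge\delta\eta/(1+\eta)$. They also satisfy $W\lesssim_\eta1$: this follows from (a) if $f$ is bad, and from $M\lesssim1$ if $f$ is good. Hence $\hh\lesssim_\eta1$. By Theorem~\ref{thm:static} these densities are bounded in $L^3$ and have a bounded moment of order $2+\gamma/2$.

The integrand of $\hh$ is at most $f^2+Cf\jv^2+\mu$, so it is uniformly integrable and tight on this family. If $\|g\|\to0$ along a sequence in the family, then $f\to\mu$ locally in measure, and $\hh\to0$ by Vitali's theorem. This is impossible, so $\|g\|\gtrsim_\eta1$.
\end{proof}

\section{Comparison with the linearised equation}\label{sec:lin}

The quantities of Section~\ref{sec:diss} are now functions of $(t,x)$. We fix an integer $\tau\ge3$ and set $\Omega=(1,\tau-1)\times\T^3$.

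\begin{thm}\label{thm:comp}
Let $C_*>0$. Let $f_n$ be solutions on $[0,\tau]$ satisfying \eqref{eq:low}, with entropies $H_n$. Set $\eps_n^2=H_n(0)$ and $\Delta_n=H_n(0)-H_n(\tau)$. Assume that, for some $L_n\ge1$,
$$
0<\eps_n^2\le C_*,\qquad \sup_{[0,\tau]}\iint f_n\jv^k\,dx\,dv\le e^{L_n},\qquad L_n\Delta_n=o\big(\eps_n^{7/4}\big).
$$
Then $\eps_n\to0$. Moreover there are a subsequence and $h_1\in E_0$, with $\|h_1\|_E^2\le8$, such that for every interval $I\subset(1,\tau-1)$
\begin{equation}\label{eq:comp}
\limsup_{n\to\infty}\frac1{\eps_n^2}\int_IH_n(t)\,dt\le C_0\int_I\|\SL(t-1)h_1\|_E^2\,dt .
\end{equation}
\end{thm}

The constant $C_0$ is that of Lemma~\ref{lem:ent}. In particular it does not depend on $\tau$.

\subsection{Compensated integrability}
We use the following case of Serre's inequality \cite[Theorem 2.3]{Serre}. If $B$ is a smooth, compactly supported field of nonnegative symmetric $4\times4$ matrices on $\R^4$, with row-wise divergence $\Div B$, then
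\begin{equation}\label{eq:serre}
\int_{\R^4}(\det B)^{1/3}\le C\Big(\int_{\R^4}|\Div B|\Big)^{4/3}.
\end{equation}

\begin{lem}\label{lem:serre}
There is an absolute constant $C$ such that every solution on $[0,\tau]$ satisfies
$$
\int_1^2\!\!\int_{\T^3}S\,dx\,dt\le C,\qquad \int_\Omega(S-C)_+\,dx\,dt\le C\int_0^\tau H(t)\,dt .
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:serre}]
We regard $A$ as a periodic function of $x\in\R^3$. The local conservation of mass and momentum reads $\Div_{t,x}A=0$. Let $e=\tr A=\int f\jv^2dv$. For a cube $\mathsf Q$ in space-time, let $3\mathsf Q$ be its concentric triple and $e_{\mathsf Q}$ the mean of $e$ over $3\mathsf Q$. Applying \eqref{eq:serre} to $\chi A$, where $\chi$ is a cut-off function between $\mathsf Q$ and $3\mathsf Q$, we get
\begin{equation}\label{eq:rev}
\int_{\mathsf Q}S\le C\,|\mathsf Q|\,e_{\mathsf Q}^{4/3}.
\end{equation}
For the unit cubes $[j,j+1]\times[0,1]^3$, $1\le j\le\tau-2$, we have $e_{\mathsf Q}=4$ by \eqref{eq:norm}. This proves the first estimate.

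Young's inequality $sG\le G\log G-G+e^s$, with $s=\jv^2/4$, gives $e\le4\hh+C_1$. Let $e_0=4C_1+4$. Then $e':=e\,\one_{e>e_0/2}\le8\hh$.

We subdivide the unit cubes dyadically and select the maximal cubes $\mathsf Q$ such that $e_{\mathsf Q}>e_0$. Outside them, $e\le e_0$ and $S\le e_0^{4/3}$ almost everywhere. For a selected cube, comparison with its parent gives $e_{\mathsf Q}\le16e_0$, so $\int_{\mathsf Q}S\le C|\mathsf Q|$ by \eqref{eq:rev}. Moreover the mean of $e'$ over $3\mathsf Q$ exceeds $e_0/2$. By the weak type inequality for the uncentred maximal function,
$$
\sum|\mathsf Q|\le C\int_{[0,\tau]\times[-1,2]^3}e'\le C\int_0^\tau H\,dt .\qedhere
$$
\end{proof}

\subsection{Velocity averages}
We need an averaging lemma in which part of the source is only integrable. Let $P_r$ be the convolution in $x$ with a fixed smooth, compactly supported kernel of integral one, rescaled to the length $r\le1$.

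\begin{lem}\label{lem:av}
Let $g$ be a smooth function on $\R\times\T^3\times B_R$, compactly supported in time, with $|g|\le2$. Assume that $\TT g=\nabla\cdot(F_1+F_2)+s_1+s_2$, where
$$
\|F_1\|_{L^1}+\|s_1\|_{L^1}\le\sigma,\qquad \|g\|_{L^2}+\|F_2\|_{L^2}+\|s_2\|_{L^2}\le\alpha .
$$
For $\varphi\in C_c^\infty(B_R)$, the average $\bar g=\int g\varphi\,dv$ satisfies
$$
\|\bar g-P_r\bar g\|_{L^2_{t,x}}\lesssim_{R,\varphi}r^{3/40}\big(\alpha+\sigma^{11/20}\big).
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:av}]
Let $\nu=r^{-3/4}$ and $P'_r=P_{r/2}-P_r$. We have
$$
g=\int_0^\infty e^{-\nu s}\,(\nu g+\TT g)(t-s,x-sv,v)\,ds .
$$
Integrating by parts in $v$, we write $\bar g=\bar g_0+\bar g_1+\bar g_2$, where $\bar g_0$ comes from the term $\nu g$ and
$$
\bar g_j=\int_0^\infty\!\!\int e^{-\nu s}\,\big[\varphi s_j-\nabla\varphi\cdot F_j+s\,\varphi\,\nabla_x\cdot F_j\big](t-s,x-sv,v)\,dv\,ds,\qquad j=1,2 .
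$$
In the Fourier variables $(\omega,\xi)$ dual to $(t,x)$, $\bar g_0$ is the integral in $v$ of $\nu\varphi\hat g/(\nu+i(\omega+\xi\cdot v))$. Its square modulus is therefore $\lesssim\nu|\xi|^{-1}\int|\hat g|^2dv$. The symbol of $P'_r$ is $O((r|\xi|)^{1/2})$, so $\|P'_r\bar g_0\|_{L^2}^2\lesssim\nu r\alpha^2=r^{1/4}\alpha^2$.

In $P'_r\bar g_j$ we put the derivative $\nabla_x$ on the kernel. Since $\nu^{-1}+\nu^{-2}r^{-1}\le2r^{1/2}$, we obtain
$$
\|P'_r\bar g_2\|_{L^2}\lesssim r^{1/2}\alpha,\qquad \|P'_r\bar g_1\|_{L^1}\lesssim r^{1/2}\sigma,\qquad \|P'_r\bar g_1\|_{L^\infty}\lesssim\nu^{-1}r^{-4}\sigma=r^{-13/4}\sigma .
$$
The last two bounds give $\|P'_r\bar g_1\|_{L^2}^2\lesssim r^{-3}\sigma^2$. On the other hand $P'_r\bar g$ is bounded, so $|P'_r\bar g|^2\lesssim|P'_r(\bar g_0+\bar g_2)|^2+|P'_r\bar g_1|$. Combining the two estimates,
$$
\|P'_r\bar g\|_{L^2}^2\lesssim r^{1/4}\alpha^2+\min\big(r^{1/2}\sigma,\,r^{-3}\sigma^2\big)\le r^{3/20}\big(\alpha^2+\sigma^{11/10}\big).
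$$
Here we bounded the minimum by the geometric mean with weights $9/10$ and $1/10$. We conclude by summing over $r,r/2,r/4,\dots$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}
We often omit the index $n$, and allow the constants in $\lesssim$ to depend on $\tau$ and $C_*$. Passing to a subsequence, we may assume that $\eps_n$ converges. Note that $\Delta\le\eps^2$ and $\Delta\to0$. Let $\GG$ and $\BB$ be the sets of points $(t,x)\in\Omega$ at which $f$ is good and bad, respectively. We write $w=\sqrt f-\sqrt\mu$.

\step{Step 1. The bad set.}
By \eqref{eq:H}, $\int_\Omega\hh\lesssim\eps^2$ and $\int_\Omega D\le\Delta$. Hence $|\BB|\lesssim\eps^2$, and Lemma~\ref{lem:serre} gives
\begin{equation}\label{eq:bad}
|\BB|+\int_\BB W\lesssim\eps^2 .
\end{equation}
For every $V\ge1$, Theorem~\ref{thm:static} implies
$$
M\lesssim W\log(2+V)+V^{2+\gamma-k}\int f\jv^k\,dv .
$$
We choose $V^{k-2-\gamma}=e^L(1+\eps^{-2})$ and find $\int_\BB M\lesssim\eps^2(L+\log(1+\eps^{-2}))$. This is the only use of the moment hypothesis. As $L\Delta\lesssim\eps^{7/4}$ and $\Delta\le\eps^2$, it follows that
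\begin{equation}\label{eq:badM}
\int_\BB\big(D+\sqrt{DM}\big)\lesssim\Delta+\eps\big(L\Delta+\Delta\log(1+\eps^{-2})\big)^{1/2}\lesssim\eps^{15/8}.
\end{equation}

\step{Step 2. The equation for $g$.}
We have $\beta'=4/(1+G)^2$, $G\beta'=1-g^2/4$ and $\beta''\nabla G=-2\nabla g/(1+G)$. From $\mu\TT g=\beta'\,\nabla\cdot J$ we get
\begin{equation}\label{eq:g}
\TT g=\nabla\cdot\Phi-v\cdot\Phi+s,\qquad \Phi=\frac{\beta'J}\mu,\qquad s=\frac{2J\cdot\nabla g}{\mu\,(1+G)} .
\end{equation}
Fix $R\ge1$. On $B_{2R}$ we have $|\bar a|+|\bar b|+|\nabla\cdot\bar b|\lesssim_RM$, and \eqref{eq:CS} gives
\begin{equation}\label{eq:Phi}
|\Phi|\lesssim_R\sqrt{dM},\qquad |\Phi\cdot\nabla g|+|s|\lesssim_R\sqrt d\,(\bar a\nabla g\cdot\nabla g)^{1/2}.
\end{equation}
Moreover $\nabla g=G\beta'Y$, so $|\nabla g|\lesssim_R\sqrt f\,|Y|$ and $|\nabla g|\lesssim_R|\nabla\sqrt f|+1$.

On $\GG$, Corollary~\ref{cor:good} yields $M\lesssim1$ and $\int_{B_R}|\nabla g|^2\lesssim_R\hh+D$. Therefore
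\begin{equation}\label{eq:srcG}
\|\Phi\|_{L^2(\GG\times B_R)}\lesssim_R\sqrt\Delta,\qquad \|s\|_{L^1(\GG\times B_R)}\lesssim_R\eps\sqrt\Delta .
\end{equation}

On $\BB$ we use the identity $\bar a\nabla g=\Phi+(1-g^2/4)(\bar b+\bar av)$. Let $\chi\in C_c^\infty(B_{2R})$ equal $1$ on $B_R$, and let $Z=\int\chi^2\,\bar a\nabla g\cdot\nabla g\,dv$. Then
\begin{align*}
Z&=\int\chi^2\,\Phi\cdot\nabla g+\int\chi^2\Big(1-\frac{g^2}4\Big)\bar av\cdot\nabla g-\int\Big(g-\frac{g^3}{12}\Big)\nabla\cdot(\chi^2\bar b)\\
&\lesssim_R\sqrt{DZ}+\sqrt{MZ}+M .
\end{align*}
So $Z\lesssim_RD+M$, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:srcB}
\|\Phi\|_{L^1(\BB\times B_R)}+\|s\|_{L^1(\BB\times B_R)}\lesssim_R\int_\BB\big(D+\sqrt{DM}\big).
\end{equation}

\step{Step 3. Compactness.}
We show that $h_n=g_n/\eps_n$ is relatively compact in $L^2(\Omega\times\R^3;\mu)$. First, $\|h_n(t)\|_E^2\le8$ for all $t$. Next we use Corollary~\ref{cor:good} on $\GG$, and on $\BB$ we use Theorem~\ref{thm:static}, \eqref{eq:bad} and $|g|\le2$. This gives
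$$
\int_\Omega\int_{B_R}|\nabla h_n|^2\lesssim_R1,\qquad \int_\Omega\int_{|v|>R}h_n^2\mu\lesssim R^{-2}.
$$
It is therefore enough to prove that $\bar h_n=\int h_n\varphi\,dv$ is relatively compact in $L^2(\Omega)$ for each $\varphi\in C_c^\infty(\R^3)$.

Let $\zeta\in C_c^\infty(1,\tau-1)$ with $0\le\zeta\le1$. By \eqref{eq:badM}--\eqref{eq:srcB}, Lemma~\ref{lem:av} applies to $\zeta g$ with $F_2=\zeta\Phi\one_\GG$, $F_1=\zeta\Phi\one_\BB$, $\alpha\lesssim\eps$ and $\sigma\lesssim\eps^{15/8}$. Since $\frac{15}8\cdot\frac{11}{20}>1$, we obtain
$$
\|\zeta(\bar h_n-P_r\bar h_n)\|_{L^2}\lesssim_{\varphi,\zeta}r^{3/40}\qquad\text{uniformly in }n .
$$
For fixed $r$, the sequence $P_r\bar h_n$ is bounded in $L^\infty_tC^1_x$. By \eqref{eq:g} its time derivative is bounded in $L^1_tL^\infty_x$. So it is relatively compact in $L^2(\Omega)$. The bound on $\|h_n(t)\|_E$ controls the ends of the time interval, and the compactness follows.

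From now on we assume that $h_n\to h$ in $L^2(\Omega\times\R^3;\mu)$ and almost everywhere.

\step{Step 4. The entropy.}
We integrate Lemma~\ref{lem:ent}(b) over $I\times\T^3$ and use \eqref{eq:bad}:
$$
\frac1{\eps_n^2}\int_IH_n\le C_0\int_I\|h_n\|_E^2+C\eta+c_\eta^{-3}\int_\Omega\|h_n\|^2\,\one_{\|h_n\|\ge c_\eta/\eps_n}.
$$
If $\eps_n\to0$, or if $h=0$, the last term tends to zero by the strong convergence of $h_n$. Letting then $\eta\to0$, we obtain in both cases
\begin{equation}\label{eq:limH}
\limsup_{n\to\infty}\frac1{\eps_n^2}\int_IH_n\le C_0\int_I\|h\|_E^2 .
\end{equation}

\step{Step 5. The limit of $\eps_n$ is zero.}
Suppose that it is positive. Then $g_n$ converges almost everywhere. As $\beta$ is increasing, $f_n$ converges almost everywhere to some $f$, which is finite by Fatou's lemma. The entropy bound, Theorem~\ref{thm:static} and $\int_\Omega W_n\lesssim1$ show that $f_n\jv^2$ is uniformly integrable and tight. So $f$ satisfies \eqref{eq:norm} and \eqref{eq:low} almost everywhere in $\Omega$. Since $L_n\Delta_n\to0$, the first inequality in \eqref{eq:badM}, together with \eqref{eq:srcG} and \eqref{eq:srcB}, shows that the right-hand side of \eqref{eq:g} tends to zero in distributions. Hence $f$ is constant along almost every characteristic of $\TT$.

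Along a subsequence $D_n\to0$ almost everywhere in $\Omega$, and $\liminf W_n<\infty$ almost everywhere by Fatou's lemma. Fix such a point $(t,x)$, and a further subsequence along which $W_n$ is bounded. By Theorem~\ref{thm:static} and $3\rho/T\le4\int|\nabla\sqrt f|^2$, the quantities $\rho_n^{\pm1}$, $T_n^{\pm1}$ and $u_n$ are bounded. Lemma~\ref{lem:cerc} then gives $\sqrt{f_n}-\sqrt{\mu_{f_n}}\to0$ in $L^2_v$. Thus $f$ is a local Maxwellian:
$$
\log f=\alpha_0+\alpha_1\cdot v+\alpha_2|v|^2,\qquad \alpha_i=\alpha_i(t,x).
$$
On the set $F$ of \eqref{eq:F} we have $\int_F|\log f|\lesssim1+\rho$. The $L^1(F)$ norm controls the coefficients of a quadratic polynomial, uniformly in $F\subset B_R$ with $|F|\ge c_0$. So the $\alpha_i$ belong to $L^1(\Omega)$, and $\TT\log f=0$ in distributions.

We finish as in \cite{Des90}. Identifying the powers of $v$ gives
$$
\nabla_x\alpha_2=0,\qquad \partial_t\alpha_2\,\mathrm{Id}+\nabla_x^{\rm sym}\alpha_1=0,\qquad \partial_t\alpha_1+\nabla_x\alpha_0=0,\qquad \partial_t\alpha_0=0 .
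$$
Integrating the second equation over $\T^3$ shows that $\alpha_2$ is constant. Then $\nabla_x^{\rm sym}\alpha_1=0$, so $\alpha_1$ does not depend on $x$. Integrating the third equation shows that $\alpha_1$ is constant, and then so is $\alpha_0$. By \eqref{eq:norm}, $f=\mu$, that is, $h=0$. This contradicts \eqref{eq:limH}, because $H_n(t)/\eps_n^2\ge1-\Delta_n/\eps_n^2\to1$. The argument applies to any subsequence, so $\eps_n\to0$.

\step{Step 6. The limit equation.}
Let $\varphi\in C_c^\infty(\Omega\times B_R)$. The term $s$ and the contribution of $\BB$ in \eqref{eq:g} are $O(\eps^{15/8})=o(\eps)$ in $L^1$. Hence
\begin{equation}\label{eq:weak}
\int\mu\,h_n\TT\varphi=\frac1\eps\int_{\GG\times B_R}\beta'J\cdot\nabla\varphi+o(1).
\end{equation}
Set $\Psi=\sqrt f\,Y=2\sqrt\mu\,\nabla\sqrt G$. Since $a(z)(X-X_*)=a(z)(Y-Y_*)$, we have
$$
J=\sqrt f\,\bar a\Psi-f\int a(z)\sqrt{f_*}\,\Psi_*\,dv_* .
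$$
We compare it with the linear expression
$$
J_0[\Psi]=\sqrt\mu\,(a*\mu)\Psi-\mu\int a(z)\sqrt{\mu_*}\,\Psi_*\,dv_* .
$$
On $\GG\times B_R$ we have $|\beta'\sqrt f-\sqrt\mu|+|\beta'f-\mu|\lesssim|w|$. We also have $|\bar a-a*\mu|\lesssim_R\|w\|_*$, because $M\lesssim1$, and
$$
|a(z)\Psi_*|\le|z|^{1+\gamma}|z\times\Psi_*|\lesssim_R\jw^{1+\gamma}\big(|\Psi_*|+|v_*\times\Psi_*|\big).
$$
With the Cauchy--Schwarz inequality and Corollary~\ref{cor:good}, these bounds give
$$
\|\beta'J-J_0[\Psi]\|_{L^1(B_R)}\lesssim_R\|w\|_*\,\II(f)^{1/2}\lesssim\hh+D\qquad\text{on }\GG .
$$
So we may replace $\beta'J$ by $J_0[\Psi]$ in \eqref{eq:weak}.

By Corollary~\ref{cor:good}, $\one_\GG\Psi/\eps$ is bounded for the norm $\|\jv^{\gamma/2}(|\Psi|+|v\times\Psi|)\|_{L^2}$, for which $J_0$ is continuous into $L^1_{loc}$. We have $2(\sqrt G-1)-g=O((\sqrt G-1)^2)$ and $|\BB|\lesssim\eps^2$. Therefore $2\one_\GG(\sqrt G-1)/\eps\to h$ in $L^1_{loc}$, and the weak limit of $\one_\GG\Psi/\eps$ is $\sqrt\mu\,\nabla h$. Passing to the limit in \eqref{eq:weak}, we find that $h$ solves \eqref{eq:lin} in distributions. The same bounds show that $h\in L^2(\Omega;\mathcal V)$, where $\mathcal V$ is the Hilbert space with norm $\|\sqrt\mu\,h\|_*$.

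The Dirichlet form of $\LL$ is bounded on $\mathcal V$, and coercive on $\mathcal V$ up to a multiple of the $L^2(\mu)$ norm \cite{Guo}. Test functions are dense in $\mathcal V$, and multiplication by $v$ maps $\mathcal V$ into $L^2(\mu)$. So each Fourier mode of $h$ in $x$ is a variational solution of a parabolic problem. By J.-L.~Lions' theorem it is continuous in time and is determined by its value at $t=1$. It follows that $h(t)=\SL(t-1)h_1$ with $\|h_1\|_E^2\le8$.

Finally, $0\le f-\mu-\mu g=(f-\mu)^2/(f+\mu)\le2w^2$. The integral $\int\jv^2w^2dv$ is $\lesssim\hh+D$ on $\GG$ and $\lesssim1+\hh$ on $\BB$, so its integral over $\Omega$ is $O(\eps^2)$. Dividing the conservation laws \eqref{eq:norm} by $\eps$, we see that $h(t)\in E_0$, and so $h_1\in E_0$. Now \eqref{eq:comp} is \eqref{eq:limH}. \qed

\section{Proof of the main result}\label{sec:proof}

We begin with a bound on the entropy which does not depend on the initial datum.

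\begin{lem}\label{lem:univ}
There is $C_*=C_*(\gamma,\theta)$ such that every solution on $[0,3]$ satisfying \eqref{eq:low} has $H(2)\le C_*$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
Let $s(t)=\int_{\T^3}S\,dx$. By Lemma~\ref{lem:serre}, $\int_1^2s\le C$. Lemma~\ref{lem:ent}(a), Jensen's inequality and \eqref{eq:H} give $H^p\lesssim-H'+s$. So $y(t)=H(t)+\int_t^2s$ satisfies $y'\le-cH^p$ on $[1,2]$. If $H(2)\ge C$, then $y\le2H$ on this interval, and $y'\le-c'y^p$. Since $p>1$, this bounds $y(2)=H(2)$ independently of $y(1)$.
\end{proof}

The next lemma is the form in which we use Theorem~\ref{thm:comp}.

\begin{lem}\label{lem:step}
Let $\lambda\in(0,\lambda_*)$. There are an integer $\tau\ge3$ and $\delta>0$ with the following property. If a solution on $[0,\tau]$ satisfies \eqref{eq:low}, $H(0)\le C_*$ and $\sup_{[0,\tau]}\iint f\jv^k\le e^L$ for some $L\ge1$, then
$$
H(\tau)\le\max\Big\{e^{-2\lambda\tau}H(0),\ H(0)-\frac\delta L\,H(0)^{7/8}\Big\}.
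$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Choose $\lambda'\in(\lambda,\lambda_*)$ and $C'$ such that $\|\SL(t)\|_{E_0\to E_0}\le C'e^{-\lambda't}$. Then fix $\tau$ so large that
$$
8C_0C'^2e^{-2\lambda'(\tau-3)}<e^{-2\lambda\tau}.
$$
Suppose that the conclusion fails for $\delta=1/n$, for every $n$. We obtain solutions $f_n$ with $H_n(\tau)>e^{-2\lambda\tau}\eps_n^2$, so that $\eps_n>0$, and with $L_n\Delta_n<\eps_n^{7/4}/n$. We apply Theorem~\ref{thm:comp} with $I=(\tau-2,\tau-1)$. Since $H_n(\tau)\le\int_IH_n$, it gives $e^{-2\lambda\tau}\le8C_0C'^2e^{-2\lambda'(\tau-3)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $H$ is nonincreasing, we may assume that $t_*>3$. Take $\tau$ and $\delta$ from Lemma~\ref{lem:step}. Set $t_n=3+n\tau$, and $y_n=H(t_n)^{1/8}$ whenever $t_n<t_*$. By Lemma~\ref{lem:univ}, $y_n\le C_*^{1/8}$. On $[t_n,t_{n+1}]$, hypothesis \eqref{eq:mom} allows us to take $L=K(4+\tau)(n+1)$. Lemma~\ref{lem:step} and the concavity of $s\mapsto s^{1/8}$ give
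\begin{equation}\label{eq:rec}
y_{n+1}\le\max\Big\{qy_n,\ y_n-\frac\alpha{n+1}\Big\},\qquad q=e^{-\lambda\tau/4},\qquad \alpha=\frac\delta{8K(4+\tau)} .
\end{equation}
Choose $n_1$ such that $q\le(n+1)/(n+2)$ for $n\ge n_1$. There are two possibilities for such an $n$.

If $y_n\le\alpha/(n+1)$, then $y_{n+1}\le qy_n\le\alpha/(n+2)$. By induction, $y_{j+1}\le qy_j$ for all $j\ge n$.

If $y_n>\alpha/(n+1)$, then $y_{n+1}\le y_n-(1-q)\alpha/(n+1)$. The harmonic series diverges and $y_{n_1}\le C_*^{1/8}$. So this second possibility can only occur for $n<n_0$, where $n_0$ depends only on $n_1,q,\alpha$ and $C_*$.

Hence $y_n\le q^{n-n_0}y_0$ for all $n$ such that $t_n<t_*$. Using the monotonicity of $H$ between the times $t_n$, we obtain
$$
H(t)\le Ce^{-2\lambda t}H(3)\qquad\text{for }3\le t<t_* .
$$
Both assertions of the theorem follow from $H(3)\le\min\{H(0),C_*\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
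(a) The bounds \eqref{eq:hydro} make $f(t,x,\cdot)$ uniformly integrable and tight, with mass at least $m_0$, so they imply \eqref{eq:low}. It remains to check \eqref{eq:mom}. A direct computation gives
$$
\int Q(f,f)|v|^4\,dv=\iint ff_*|z|^\gamma\Big(8|v\times v_*|^2-4\big(|v|^2-|v_*|^2\big)^2\Big)\lesssim\int f\jv^2\,dv\int f\jv^4\,dv .
$$
If the energy density is bounded, Gronwall's lemma yields \eqref{eq:mom} with $k=4$.

(b) The assumption implies \eqref{eq:mom}, for a possibly larger $K$. So $\|f-\mu\|_{L^1}=O(e^{-\lambda't})$ for some $\lambda'\in(\lambda,\lambda_*)$. For every $m$ and $\vartheta\in(0,1)$, interpolation provides $m'$ such that
$$
\|\jv^m(f-\mu)\|_{H^m}\lesssim_{m,\vartheta}\|f-\mu\|_{L^1}^{1-\vartheta}\,\|\jv^{m'}(f-\mu)\|_{H^{m'}}^{\vartheta}.
$$
It suffices to choose $\vartheta$ so small that $(1-\vartheta)\lambda'-\vartheta K\ge\lambda$.
\end{proof}

\end{document}
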